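# Sublinear heights of D-finite power series: a gap theorem and a classification in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the algebraic coefficients of a D-finite power series, in any number of variables, have Weil height $o(|n|)$, then they have height $O(\log|n|)$ and are given piecewise by rational functions of $n$. No hypothesis on denominators is needed. In one variable we obtain a density version, which settles the sublinear range of the classification problem of Bell, Nguyen and Zannier. More generally, we describe the D-finite series whose coefficients have sublinear height outside a finite set of primes. This is a quantitative form of the theorems of Pólya, Bézivin and Bell–Smertnig on series whose coefficients are $S$-units.

## 1. Introduction

Let $\mathbb N=\{0,1,\dots\}$. A series $F=\sum_{n\in\mathbb N^d}f(n)x^n\in\overline{\mathbb Q}[[x_1,\dots,x_d]]$ is *D-finite* if its partial derivatives span a finite-dimensional space over $\overline{\mathbb Q}(x)$. We then also call $f$ D-finite. Write $h$ for the absolute logarithmic Weil height and $|n|=\sum|n_i|$.

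### Previous results

Two lines of work show that a D-finite series with arithmetically simple coefficients has a special form.

The first restricts the prime factors of the coefficients. Extending a theorem of Pólya, Bézivin [Bé] proved that a univariate D-finite series is rational if its coefficients are sums of boundedly many elements of a finitely generated multiplicative group. See [BCH] for a dynamical treatment. Bell and Smertnig [BS] proved the multivariate version and described the coefficients on semilinear sets.

The second restricts the height. Improving on van der Poorten–Shparlinski and on Bell–Chen [BC], Bell, Nguyen and Zannier [BNZ1] proved that $h(f(n))=o(\log|n|)$ forces $F$ to be rational. See also [BHS]. The best later results that I know of are these.

* If $\sum a_nz^n$ is D-finite over a number field $K$ and is not rational, then $h(a_n)>[K:\mathbb Q]^{-1}\log n+O(1)$ on a set of positive upper density [BNZ2].
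* If $h(f(n))=o(|n|)$, and the *common* denominator of all $f(n)$ with $|n|\le N$ is $\exp(o(N))$, then $F$ is rational [BCNZ]. The second hypothesis already fails for $\log(1+z)$.

The paper [BNZ2] asks whether the factor $[K:\mathbb Q]^{-1}$ can be removed. It also poses the problem of classifying the possible growth of $h(a_n)$, as was done for Mahler functions in [ABS]. The results above leave open growth such as $(\log n)^2$, $\sqrt n$ or $n/\log n$.

### New results

**Theorem A.** *Let $\sum a_nz^n\in\overline{\mathbb Q}[[z]]$ be D-finite. There is $q\ge1$ such that each residue class $\mathcal A$ modulo $q$ has exactly one of the following properties.*

1. *There is $R\in\overline{\mathbb Q}(t)$ with $a_n=R(n)$ for all large $n\in\mathcal A$.*
2. *For every $\delta>0$ there is $\varepsilon>0$ such that $\{n\in\mathcal A:h(a_n)\le\varepsilon n\}$ has upper density at most $\delta$.*

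The degree of a univariate rational function is the larger of the degrees of its reduced numerator and denominator. Since $h(R(n))=\deg R\cdot\log n+O(1)$, we get the following.

**Corollary (height gap).** *Exactly one of the following holds.*

* *The sequence $(a_n)$ is eventually periodic.*
* *We have $h(a_n)=O(\log n)$, and $h(a_n)=r\log n+O(1)$ on some arithmetic progression, for an integer $r\ge1$.*
* *For some $\varepsilon>0$ we have $h(a_n)\ge\varepsilon n$ on a set of positive lower density.*

In particular, the factor $[K:\mathbb Q]^{-1}$ can be removed. As another consequence, suppose that $a_n\in\mathbb Q$ and that the series converges in the unit disc. Then either $a_n$ is eventually given by rational functions on residue classes, or its denominator is at least $\exp(\varepsilon n)$ on a set of positive lower density. The bound on denominators in [BNZ2] is of order $n$.

To state the second theorem, normalize the absolute values of a number field so that the product formula holds and $h(a)=\sum_v\log^+|a|_v$. For a finite set $S$ of rational primes put
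$$h_S(a)=\sum_{v\text{ finite, not above }S}\big|\log|a|_v\big|\quad(a\ne0),\qquad h_S(0)=0.$$
Then $h_S\le2h$, and $h_S$ vanishes exactly on $0$ and the $S$-units.

A *simple linear set* is a set $a+\mathbb Nb_1+\dots+\mathbb Nb_r$ with $a,b_j\in\mathbb N^d$ and the $b_j$ linearly independent. An *integer-linear form* is a polynomial $\ell+\alpha$, where $\ell\neq0$ is a homogeneous linear form with integer coefficients and $\alpha\in\overline{\mathbb Q}$.

**Theorem B.** *For D-finite $f:\mathbb N^d\to\overline{\mathbb Q}$, the following are equivalent.*

* *(a) $h_S(f(n))=o(|n|)$ for some finite $S$.*
* *(b) $h_S(f(n))=O(\log|n|)$ for some finite $S$.*
* *(c) $\mathbb N^d$ is a finite disjoint union of simple linear sets, on each of which*
$$f(a+m_1b_1+\dots+m_rb_r)=R(m)\,\lambda_1^{m_1}\cdots\lambda_r^{m_r}\qquad(m\in\mathbb N^r).$$
*Here $\lambda_j\in\overline{\mathbb Q}^*$, and $R$ is a polynomial divided by a product of integer-linear forms with no zero in $\mathbb N^r$.*

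*Likewise, $h(f(n))=o(|n|)$ is equivalent to $h(f(n))=O(\log|n|)$, and to (c) with all $\lambda_j=1$.*

The example $\binom{2n}{n}$ shows that $o(|n|)$ cannot be replaced by $O(|n|)$.

If the nonzero values of $f$ lie in a finitely generated group, then $h_S(f(n))=0$ for a suitable $S$. Each $R$ in (c) is then constant, because the values of a nonconstant rational function involve infinitely many primes. Thus Theorem B contains the classification of D-finite Pólya series over $\overline{\mathbb Q}$ in [BS].

We do not treat the expected gap between $n$ and $n\log n$, which is related to an open problem on Siegel's E-functions (see [BCNZ]). Nor do we treat sums of several $S$-units.

### Method and conventions

The approach through Hankel determinants needs common denominators. We instead study a recurrence on a window $[N,N+k]$ with $k/N$ small, where its coefficients are almost constant. There we use an interpolation determinant, in the tradition of Laurent [La] and Bombieri–Pila [BP]. Each row contains only one term of the sequence, so only individual heights matter.

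Fix $\overline{\mathbb Q}\subset\mathbb C$. Intervals of indices consist of integers. For $a\ne0$ in a number field $K$ we use Liouville's inequalities $|\log|a|_v|\le h(a)$ and $|\log|a||\le[K:\mathbb Q]h(a)$. We also use these known results.

* **Szemerédi's theorem** [Sz]. For fixed $s$, a subset of $[1,L]$ with no $s$-term arithmetic progression has $o(L)$ elements.
* **Lipshitz** [Li]. A D-finite $f$ takes its values in a number field, and pointwise products of D-finite functions are D-finite. For $d=1$, D-finiteness is equivalent to a linear recurrence with polynomial coefficients.
* **Ginsburg–Spanier, Eilenberg–Schützenberger, Ito** (see [BS, §2.1]). A subset of $\mathbb N^d$ defined by a Boolean combination of integer linear inequalities and congruences is a finite disjoint union of simple linear sets.

## 2. Recurrences with almost constant coefficients

Fix a number field $K\subset\mathbb C$, integers $s\ge1$ and $D\ge0$, and a nonzero polynomial $\chi=\sum_{j=0}^s\chi_jX^j\in K[X]$. We allow $\chi_0$ and $\chi_s$ to vanish. Assume that the set $\Lambda$ of nonzero roots of $\chi$ lies in $K$.

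**Proposition 2.1.** *For each $\delta\in(0,1)$ there is $c>0$ with the following property. Let $k\ge1/c$ be an integer and let $0<\eta\le c$. Let $P_0,\dots,P_s\in K[t]$ satisfy*
$$P_j(t)=\chi_j+\eta\,p_j(t/k),\tag{1}$$
*where each $p_j$ has degree at most $D$ and coefficients of modulus at most $1$. Assume that $P_0P_s$ has no integer zero in $[0,k]$. Let $a:[0,k]\to K$ satisfy*
$$\sum_{j=0}^sP_j(t)a(t+j)=0\qquad(0\le t\le k-s).$$
*Suppose that $[0,k]$ contains at least $\delta k$ runs of $2s$ consecutive integers, possibly overlapping, on which*
$$h(a(t))\le H:=ck\log(1/\eta).$$
*Then $a(t)=\sum_{\lambda\in\Lambda}R_\lambda(t)\lambda^t$ on $[0,k]$. Here each $R_\lambda\in K(t)$ has degree at most $\delta k$, has no integer pole in $[0,k]$, and satisfies the identity*
$$\sum_{j=0}^sP_j(t)\lambda^jR_\lambda(t+j)=0.\tag{2}$$

*Proof.* The letter $C$ denotes constants depending only on $K,s,D,\chi$. We first choose $\theta>0$ small in terms of these data and $\delta$, and then choose $c$ small in terms of $\theta$ as well. Let $m$ be a multiple of $D+1$ with $\theta k/2\le m\le\theta k$.

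Let $T$ be the union of the runs, and put $t_0=\min T$ and $t_1=\max T$. Write $\sigma$ for the shift $t\mapsto t+1$ and $\tau$ for multiplication by $t/k$. The recurrence reads
$$\chi(\sigma)a=-\eta\sum_jp_j(\tau)\sigma^ja.\tag{3}$$

**Step 1: a maximum principle.** Fix a real number $1\le\varrho\le2$ such that $\chi$ has no zero of modulus $\varrho$. Give sequences on $\mathbb Z$ the norm $\|u\|=\sup_t|u(t)|\varrho^{-t}$. The Laurent series of $1/\chi$ converges absolutely on $|X|=\varrho$, so $\chi(\sigma)$ has a bounded inverse on the sequences of finite norm.

Let $u$ equal $a$ on $[t_0,t_1]$ and $0$ elsewhere. For $t_0\le t\le t_1-s$, equation (3) gives $|\chi(\sigma)u(t)|\le C\eta\|u\|\varrho^t$. For all other $t$, the number $\chi(\sigma)u(t)$ involves only the first $s$ or the last $s$ values of $a$ on $[t_0,t_1]$, and these have height at most $H$. Hence $\|u\|\le C\eta\|u\|+C\exp(CH)$. For small $c$ this gives
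$$|a(t)|\le\exp(C(k+H))\qquad(t_0\le t\le t_1).\tag{4}$$

**Step 2: high powers of $\chi(\sigma)$ almost annihilate $a$.** Put $\vartheta=X\,d/dX$. For every polynomial $\varphi$,
$$\varphi(\sigma)\tau^l=\sum_{i=0}^l\binom li\tau^{l-i}k^{-i}(\vartheta^i\varphi)(\sigma).$$
For $0\le\mu\le k$ and $i\le D$, we have $k^{-i}\vartheta^i(\chi^{\mu+D})=\psi\chi^\mu$, where $\psi$ has degree at most $sD$ and coefficients bounded by $C$. Applying $\chi(\sigma)^{\mu+D}$ to (3) therefore gives
$$|\chi(\sigma)^{\mu+D+1}a(t)|\le C\eta\max_{0\le j\le s(D+1)}|\chi(\sigma)^\mu a(t+j)|$$
for $t_0\le t\le t_1-s(\mu+D+1)$. Iterating and using (4), we obtain
$$|\chi(\sigma)^ma(t)|\le\exp(C(k+H))\,\eta^{m/(D+1)}\qquad(t_0\le t\le t_1-sm).\tag{5}$$

**Step 3: approximation by an exponential polynomial.** Let $J=[t_0+sm,t_1-sm]$. It contains at least $\delta k-2sm\ge\delta k/2$ runs. Write $\chi=X^z\tilde\chi$ with $\tilde\chi(0)\ne0$. The bound (5) holds for $\tilde\chi(\sigma)^ma$ on $J$.

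Solve $\tilde\chi(\sigma)^mu=\tilde\chi(\sigma)^ma$ forwards from $\min J$, with zero initial values. The solution $u$ is a shifted convolution of the right side with the Taylor coefficients of $(\tilde\chi^*)^{-m}$, where $\tilde\chi^*$ is the reciprocal polynomial of $\tilde\chi$. By Cauchy's estimate, the $j$-th such coefficient is at most $C^{m+j}$ in modulus.

The difference $E=a-u$ solves the homogeneous equation. So on $J$ it is a complex linear combination of the functions $t^j\lambda^t$ with $j<sm$ and $\lambda\in\Lambda$, and
$$|a(t)-E(t)|\le\exp(C(k+H))\,\eta^{m/(D+1)}\qquad(t\in J).\tag{6}$$

**Step 4: the determinant.** Regard the functions $\binom tj\lambda^t$, for $j<(s+1)m$ and $\lambda\in\Lambda$, as functions on $T\cap J$. Choose among them a basis $\psi_1,\dots,\psi_r$ of their span. We claim that
$$\psi_1,\dots,\psi_r,\qquad\binom tj a(t)\quad(0\le j<m)$$
are linearly dependent on $T\cap J$.

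Otherwise their matrix of values, with rows indexed by $t$, has a nonzero minor $\Delta\in K$ of size $r+m\le Cm$. The binomial coefficients are integers at most $2^k$. Hence for each row, the sum over $v$ of $\log^+$ of the largest $v$-adic absolute value in that row is at most $Ck+H$. It follows that $h(\Delta)\le Cm(k+H)$.

On $T\cap J$, each function $\binom tjE(t)$ with $j<m$ is a complex linear combination of the $\psi_i$. We may therefore subtract it from the column $\binom tja(t)$ without changing $\Delta$. By (6),
$$\log|\Delta|\le Cm(k+H)-\frac{m^2}{D+1}\log(1/\eta).$$
Liouville's inequality now gives $m\log(1/\eta)\le C(k+H)$, and so
$$\theta\le C\big(1/\log(1/\eta)+c\big).$$
This is false for small $c$, which proves the claim.

Consequently there are polynomials $Q\ne0$ and $Y_\lambda$ over $K$, of degree less than $(s+1)m$, such that
$$Q(t)a(t)=\sum_{\lambda}Y_\lambda(t)\lambda^t\qquad(t\in T\cap J).\tag{7}$$

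**Step 5: a zero estimate.** Put
$$Z_\lambda(t)=\sum_{j=0}^sP_j(t)\lambda^jY_\lambda(t+j)\prod_{0\le j'\le s,\ j'\ne j}Q(t+j').$$
If $t$ starts a run in $J$, then (7) and the recurrence give
$$\sum_\lambda Z_\lambda(t+i)\lambda^{t+i}=0\qquad(0\le i<s).$$

Suppose that $\Lambda'=\{\lambda:Z_\lambda\ne0\}$ is nonempty. The polynomial
$$\det\big(Z_\lambda(t+i)\lambda^i\big)_{0\le i<|\Lambda'|,\ \lambda\in\Lambda'}$$
is nonzero, since its leading coefficient is a nonzero multiple of a Vandermonde determinant. It has degree at most $Cm$ and at least $\delta k/2$ zeros. This is impossible for small $\theta$.

Thus every $Z_\lambda$ vanishes, and $R_\lambda=Y_\lambda/Q$ satisfies (2). Its degree is at most $(s+1)m\le\delta k$.

At most $Cm$ runs contain a zero of $Q$, so some run in $J$ contains none. On that run the $R_\lambda$ are regular and $a(t)=\sum R_\lambda(t)\lambda^t$. Since $P_0P_s$ has no integer zero in $[0,k]$, identity (2) and the recurrence propagate both assertions to all of $[0,k]$. ∎

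## 3. Proof of Theorem A

Sequences modulo eventual equality form a vector space over $\overline{\mathbb Q}(n)$, on which $\sigma$ is a semilinear bijection. Let $V_q$ be the span of the $\sigma^{qj}a$ for $j\in\mathbb Z$, and fix $s\ge\max(1,\dim V_1)$. Every subsequence $(a_{qn+j})_n$ then satisfies a recurrence of order at most $s$ for large $n$.

**Lemma 3.1.** *Suppose there is $\delta>0$ such that $E_\varepsilon=\{n:h(a_n)\le\varepsilon n\}$ has upper density greater than $\delta$ for every $\varepsilon>0$. Then $a_n$ is a rational function of $n$ on some infinite arithmetic progression.*

*Proof.* By Szemerédi's theorem there is $L$ such that every subset of $[1,L]$ with at least $\delta L/2$ elements contains a $2s$-term progression. Cut $\mathbb N$ into blocks of length $L$. It follows that the starting points of $2s$-term progressions in $E_\varepsilon$ with difference at most $L$ have upper density at least $\delta/(2L)$.

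There are finitely many choices for the difference $q$ and for the class $j$ of the starting point modulo $q$, and the sets $E_\varepsilon$ are nested. So we may replace $a$ by a suitable subsequence $(a_{qn+j})_n$, decrease $\delta$, and assume the following: for every $\varepsilon>0$, the starting points of runs of $2s$ consecutive elements of $E_\varepsilon$ have upper density greater than $\delta$.

We may assume that $a$ is not eventually zero. After decreasing $s$ if necessary, we have $\sum_{j=0}^sP_j(n)a_{n+j}=0$ for large $n$, with $P_0P_s\ne0$. Let $D=\max\deg P_j$, and let $\chi_j$ be the coefficient of $n^D$ in $P_j$.

Let $0<\kappa<1/4$ and $k=\lfloor\kappa N\rfloor$. For large $N$, the polynomials $N^{-D}P_j(N+t)$ have the form (1) with $\eta=C_0\kappa$, where $C_0$ is independent of $\kappa$. Let $c$ be given by Proposition 2.1 for $\delta/2$. Fix $\kappa$ with $\eta\le c$. Then fix $\varepsilon>0$ such that $2\varepsilon N\le ck\log(1/\eta)$ for all large $N$.

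For arbitrarily large $N$, the interval $[N,N+k]$ contains at least $\delta k/2$ runs from $E_\varepsilon$. Indeed, otherwise their starting points would have upper density at most $(1+\kappa)\delta/2<\delta$. Apply Proposition 2.1 to such an interval, and continue by the recurrence. We obtain
$$a_n=\sum_{\lambda}R_\lambda(n)\lambda^n\qquad(n\ge N),$$
with $r\le s$ nonzero rational functions $R_\lambda$.

The determinant $\det(R_\lambda(n+i)\lambda^i)_{0\le i<r,\,\lambda}$ is a nonzero rational function, again by Vandermonde. So for large $n$, each $\lambda^n$ is a linear combination of $a_n,\dots,a_{n+r-1}$ with coefficients of height $O(\log n)$. Letting $n$ range over starting points of runs in $E_{\varepsilon'}$ gives $h(\lambda)\le s\varepsilon'$ for every $\varepsilon'>0$. By Kronecker's theorem, every $\lambda$ is a root of unity, and the lemma follows. ∎

*Proof of Theorem A.* Choose $q_0$ with $\dim V_{q_0}$ minimal. Then $V_{q_0q}=V_{q_0}$ for all $q\ge1$.

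Suppose that a class $\mathcal A$ modulo $q_0$ fails property 2. By Lemma 3.1, $a_n$ is a rational function of $n$ on some progression in $\mathcal A$, say of difference $q_0q$. Each $\sigma^{lq_0}a$ lies in $V_{q_0q}$. Hence $a_{n+lq_0}$ is also eventually a rational function of $n$ on that progression. Thus $\mathcal A$ is a finite union of classes with property 1.

Both properties pass to subclasses, so we may take a common modulus. They exclude each other because $h(R(n))=O(\log n)$. ∎

## 4. Walls and unique continuation

In several variables we need to know where the recurrences of a D-finite function can degenerate. Results of this kind go back to the Ore–Sato theorem and to the work of Loeser and Sabbah [LS, Sa]. We prove the version we need.

**Lemma 4.1.** *If $f$ is D-finite and $a+\sum_j\mathbb Nb_j$ is simple linear, then $m\mapsto f(a+\sum_jm_jb_j)$ is D-finite.*

*Proof.* Let $G(y)$ be the generating series of this function. The indicator function of the simple linear set has a rational generating series. Multiplying $f$ by it shows that $G(x^{b_1},\dots,x^{b_r})$ is D-finite.

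The operators $y_j\partial/\partial y_j$ correspond to rational linear combinations of the operators $x_i\partial/\partial x_i$. So the iterated Euler derivatives of $G$, evaluated at $y_j=x^{b_j}$, span a finite-dimensional space over $\overline{\mathbb Q}(x)$. Split any linear relation over $\overline{\mathbb Q}[x]$ according to the classes of the exponents modulo $\sum\mathbb Zb_j$. This gives a nontrivial relation over $\overline{\mathbb Q}(y)$. ∎

Extend $f$ by zero to $\mathbb Z^d$. Let $A=\overline{\mathbb Q}[n_1,\dots,n_d]$, let $\sigma_i$ be the shift by the unit vector $e_i$, and let $\mathcal D$ be the algebra of operators generated by $A$ and the $\sigma_i^{\pm1}$.

Call an element $u$ of a $\mathcal D$-module *holonomic* if the $\overline{\mathbb Q}$-span of the $n^\alpha\sigma^\beta u$ with $|\alpha|,|\beta|\le k$ has dimension $O(k^d)$. This property passes to the elements of $\mathcal Du$ and to homomorphic images.

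A D-finite $f$ is holonomic. Indeed, $n_i$ and $\sigma_i$ act on $F$ as $x_i\partial/\partial x_i$ and $x_i^{-1}$. Choose a basis $F_1,\dots,F_\rho$ of the span of the derivatives of $F$. For a suitable fixed polynomial $p$, the elements in question all have the form $p^{-k}\sum Q_jF_j$ with $\deg Q_j=O(k)$.

The space $V=\mathcal Df\otimes_A\overline{\mathbb Q}(n)$ is finite-dimensional. This is because $\rho$ elements of $\mathcal Df$ that are independent over $A$ force growth at least $(\rho/d!+o(1))k^d$.

**Lemma 4.2.** *A holonomic element $u$ that is killed by a nonzero element of $A$ is killed by a product of integer-linear forms.*

*Proof.* It suffices to show that each minimal prime $\mathfrak p$ of $\operatorname{Ann}_A(u)$ contains an integer-linear form. Such a prime is the annihilator of some $u'\in Au$. Let $X$ be its variety, of dimension $\rho<d$, and let $\Gamma=\{\beta\in\mathbb Z^d:X+\beta=X\}$ have rank $r$.

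As $\beta$ ranges over representatives of $\mathbb Z^d/\Gamma$, the modules $A\sigma^\beta u'$ are quotients of $A$ by pairwise incomparable primes. Their sum is therefore direct. There are $\gg k^{d-r}$ classes with a representative satisfying $|\beta|\le k$, and each contributes dimension $\gg k^\rho$. Holonomicity gives $\rho\le r$.

On the other hand, $X$ contains a translate of the linear span of $\Gamma$. So $X$ equals this translate, and it lies in the zero set of an integer-linear form. ∎

Let $\mathcal L$ be a finite set of pairwise nonproportional homogeneous integer linear forms that includes the coordinates. Let $\mathcal U_{\mathcal L}$ be the multiplicative set generated by the nonzero constants and all $\ell+\alpha$ with $\ell\in\mathcal L$ and $\alpha\in\overline{\mathbb Q}$. Put $A_{\mathcal L}=\mathcal U_{\mathcal L}^{-1}A$.

We call $\mathcal L$ a *set of walls* for $f$ if $\mathcal U_{\mathcal L}^{-1}\mathcal Df$ is finitely generated over $A_{\mathcal L}$. Any larger such set is then also a set of walls.

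**Proposition 4.3.** *Every D-finite $f$ has a set of walls.*

*Proof.* Let $A'$ be obtained from $A$ by inverting all integer-linear forms. It is a Noetherian factorial domain. By Lemma 4.2, $M'=\mathcal Df\otimes_AA'$ embeds in $V$. We construct a finitely generated, shift-stable $A'$-module $W$ that spans $V$.

Let $W^0$ be the free $A'$-module on a basis of $V$. There is a finite set $\Pi$ of height-one primes of $A'$ such that
$$\sigma_i^{\pm1}W^0_\pi=W^0_{\sigma_i^{\pm1}\pi}\qquad\text{for all $i$ and all height-one primes }\pi\notin\Pi.\tag{8}$$
On the $\mathbb Z^d$-orbits of height-one primes that miss $\Pi$, put $W_\pi=W^0_\pi$.

Consider an orbit $\mathcal O\cong\mathbb Z^d/\Gamma$ that meets $\Pi$. Its primes are generated by irreducible polynomials that are not constant multiples of integer-linear forms. A polynomial invariant under translation by $\beta$ is invariant under all scalar multiples of $\beta$. Hence $\Gamma$ is saturated and has rank at most $d-2$, so $\mathcal O\cong\mathbb Z^r$ with $r\ge2$.

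Join each $\pi\in\mathcal O$ to the primes $\sigma_i^{\pm1}\pi$. Since $r\ge2$, removing the finite set $\Pi$ from this graph leaves a cofinite connected component $\mathcal O'$. Choose $\pi_0\in\mathcal O'$ so far from $\Pi$ that the loops at $\pi_0$ representing a fixed basis of $\Gamma$ avoid $\Pi$. By (8), $\Gamma$ preserves $W^0_{\pi_0}$. We may therefore define $W_{\sigma^\beta\pi_0}=\sigma^\beta W^0_{\pi_0}$. By (8) again, $W_\pi=W^0_\pi$ for $\pi\in\mathcal O'$.

Put $W=\bigcap_\pi W_\pi$. It is shift-stable. Only finitely many localizations were changed, so $uW^0\subset W\subset u^{-1}W^0$ for some nonzero $u\in A'$. Thus $W$ is finitely generated and spans $V$.

The image of $f$ in $V/W$ is holonomic and torsion, and integer-linear forms act invertibly on $V/W$. By Lemma 4.2, $f\in W$. So $M'\subset W$, and $M'$ is finitely generated.

Choose finitely many shifts of $f$, including $f$, that generate $M'$. Express their images under the $\sigma_i^{\pm1}$ in terms of them. Only finitely many integer-linear forms have to be inverted for these identities to hold. Their linear parts, together with the coordinates, give $\mathcal L$. ∎

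A *chamber* $\mathcal C$ is a connected component of $\{x\in\mathbb R_{>0}^d:\ell(x)\ne0\text{ for all }\ell\in\mathcal L\}$. A statement holds *deep in $\mathcal C$* if, for some $c$, it holds at all $n\in\mathbb Z^d\cap\mathcal C$ with $\min_{\ell\in\mathcal L}|\ell(n)|\ge c$.

Each element of $\mathcal U_{\mathcal L}$ is nonzero deep in $\mathcal C$. Moreover, two sufficiently deep points are joined by a path of unit steps that stays deep: follow the segment between them.

**Corollary 4.4.** *Let $\mathcal L$ be a set of walls for $f$, and let $g\in\mathcal Df$.*

*(i) If $g$ vanishes on arbitrarily large lattice cubes in $\mathcal C$, then it vanishes deep in $\mathcal C$.*

*(ii) For each $i$ there is a recurrence*
$$\sum_{j=0}^sP_j(n)g(n+je_i)=0\qquad(n\in\mathbb Z^d)\tag{9}$$
*with $s\ge1$, $P_j\in A$ and $P_0,P_s\in\mathcal U_{\mathcal L}$.*

*Proof.* The module $\mathcal U_{\mathcal L}^{-1}\mathcal Df$ is Noetherian. So finitely many shifts of $g$, including $g$, generate $\mathcal U_{\mathcal L}^{-1}\mathcal Dg$. The vector $Y$ of these shifts satisfies $U(n)Y(n\pm e_i)=M_i^\pm(n)Y(n)$, with $U\in\mathcal U_{\mathcal L}$ and polynomial matrices $M_i^\pm$. It vanishes at the centre of a large cube, and this vanishing propagates along deep paths. This proves (i).

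For (ii), apply the ascending chain condition to the modules generated by $g,\sigma_ig,\dots,\sigma_i^jg$. This gives a recurrence whose last coefficient lies in $\mathcal U_{\mathcal L}$. Using $\sigma_i^{-1}$ gives one whose first coefficient lies in $\mathcal U_{\mathcal L}$. Shift the former far to the right and add the latter. ∎

## 5. From small cubes to chambers

Fix $\mathcal L$ and a chamber $\mathcal C$. A statement holds for *generic* $\xi$ if it holds for all $\xi\in\mathbb Z^d\cap\mathcal C$ outside some algebraic hypersurface.

A *family of cubes in direction $\xi\in\mathbb Z^d\cap\mathcal C$* is a sequence
$$B_N=N\xi+[0,k]^d,\qquad\sqrt N\le k=k(N)=o(N).$$
A *line* of $B_N$ consists of the $k+1$ points obtained by varying one coordinate. "Almost all" means all but a proportion $o(1)$ as $N\to\infty$. A polynomial that is nonzero and has bounded degree vanishes at only $O(k^{d-1})$ points of $B_N$.

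Call $g$ *flat* on $(B_N)$ if there are sets $E_N$, containing almost all points of $B_N$, on which $g\ne0$ and
$$h(g(n)/g(n'))=o(k\log(N/k))$$
uniformly for $n,n'\in E_N$ on a common line.

Call $g$ *rational-exponential* on $\mathcal C$ if, deep in $\mathcal C$, it equals a finite sum $\sum_\lambda R_\lambda(n)\lambda^n$ with $\lambda\in(\overline{\mathbb Q}^*)^d$ and $R_\lambda\in A_{\mathcal L}$.

**Proposition 5.1.** *Let $g$ be D-finite with set of walls $\mathcal L$. For generic $\xi$, if $g$ is flat on a family of cubes in direction $\xi$, then $g$ is rational-exponential on $\mathcal C$.*

*Proof.* Fix $i$ and a recurrence (9). Let $D$ be the largest total degree of the $P_j$, and let $\chi_j$ be the value at $\xi$ of the degree-$D$ part of $P_j$. For generic $\xi$, the polynomial $\chi=\sum\chi_jX^j$ is nonzero, and the numbers $\ell(\xi)/\ell(e_i)$, for $\ell\in\mathcal L$ with $\ell(e_i)\ne0$, are distinct. Let $\Lambda$ be the set of nonzero roots of $\chi$.

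Write the lines in direction $e_i$ as $w+te_i$, with $w_i=0$ and $t\in N\xi_i+[0,k]$. After translating $t$, the polynomials $N^{-D}P_j(w+te_i)$ have the form (1) with $\eta=C_0k/N$, uniformly in $w$. For large $N$, the product $P_0P_s$ has no zero in $B_N$.

Fix $\delta\in(0,1/2)$. By flatness, Proposition 2.1 applies on almost all lines, once $g$ is divided by one of its values on the line. On these lines
$$g(w+te_i)=\sum_{\lambda\in\Lambda}R_\lambda(t)\lambda^t,\qquad\deg R_\lambda\le\delta k,$$
where
$$\sum_jP_j(w+te_i)\lambda^jR_\lambda(t+j)=0.\tag{10}$$
We show that on most of these lines the degrees are bounded independently of $N$ and $\delta$. The argument follows Abramov's analysis of rational solutions [Ab].

*Denominators.* Join two poles of $R_\lambda$ if they differ by an integer of absolute value at most $s$. Consider a connected component, with left end $t'$ and right end $t''$. Then $t''-t'\le sk=o(N)$. By (10), $t''$ is a root of $P_0(w+te_i)$, and $t'-s$ is a root of $P_s(w+te_i)$.

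All such roots have the form
$$-\frac{\ell(w)+\alpha}{\ell(e_i)}=N\xi_i-N\frac{\ell(\xi)}{\ell(e_i)}+O(k),$$
with $\ell+\alpha$ in a fixed finite set. By the choice of $\xi$, both ends belong to the same $\ell$ when $N$ is large. Hence $t''-t'\le c_0$ for a constant integer $c_0$.

By (10), the order of a pole at $t$ is at most the order of vanishing of $P_0$ there plus the largest pole order at $t+1,\dots,t+s$. Induction from the right end shows that
$$y_\lambda(t)=U_i(w+te_i)R_\lambda(t)$$
is a polynomial, where $U_i(n)=\prod_{j=0}^{c_0}P_0(n+je_i)\in\mathcal U_{\mathcal L}$. Its degree is at most $\delta k+\deg U_i$.

*Numerators.* Substitute $R_\lambda=y_\lambda/U_i$ in (10) and clear denominators. This gives an equation
$$\sum_jc_j(w,t)(\sigma-1)^jy_\lambda=0,$$
where the $c_j$ are fixed polynomials in $(w,t)$, not all zero. Put $\mu=\max_j(\deg_tc_j-j)$ and
$$I_\lambda(w,X)=\sum_j\big([t^{\mu+j}]c_j\big)\,X(X-1)\cdots(X-j+1).$$
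This is a nonzero polynomial. If $y_\lambda\ne0$, comparing coefficients of $t^{\mu+\deg y_\lambda}$ gives $I_\lambda(w,\deg y_\lambda)=0$.

Choose $D_0$ such that $I_\lambda(\cdot,j)\ne0$ for all $\lambda$ and all integers $j\ge D_0$. For each such $j$, the equation $I_\lambda(w,j)=0$ holds on a proportion $O(1/k)$ of the lines, uniformly in $j$. Sum over $j\le\delta k+\deg U_i$. We find that all the $y_\lambda$ have degree less than $D_0$, except on a proportion $O(\delta)+o(1)$ of the lines.

*Conclusion.* Do this for each $i$, and put $U=\prod_iU_i$ and
$$\varphi_i(X)=\prod_{\lambda\in\Lambda}(X-\lambda)^{D_0+\deg U},$$
where $\Lambda$ and $D_0$ are those of direction $i$. These polynomials do not depend on $\delta$. Since $\delta$ is arbitrary, $\varphi_i(\sigma_i)(Ug)$ vanishes at almost all points of $B_N$, and hence on arbitrarily large cubes. By Corollary 4.4(i), it vanishes deep in $\mathcal C$.

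If some $\varphi_i=1$, then $g=0$ deep in $\mathcal C$. Otherwise choose a deep box with $\deg\varphi_i$ points in direction $i$. There is an exponential polynomial $E$, killed by every $\varphi_i(\sigma_i)$, that agrees with $Ug$ on this box. Each $\varphi_i$ is monic with nonzero constant term, so the agreement persists when the box slides along a deep path. Thus $g=E/U$ deep in $\mathcal C$. ∎

**Lemma 5.2.** *Let $g_0,\dots,g_r$ be rational-exponential on $\mathcal C$. Suppose that for generic $\xi$ there is a family of cubes in direction $\xi$ such that, for each $j$ and each $\beta\in\mathbb Z^d$, almost all $n\in B_N$ satisfy*
$$g_0(n)\ne0,\qquad h(g_j(n+\beta)/g_0(n))=O(k).$$
*Then there are $q\ge1$ and a single $\lambda\in(\overline{\mathbb Q}^*)^d$ such that, on each coset of $q\mathbb Z^d$ and deep in $\mathcal C$, each $g_j$ has the form $R(n)\lambda^n$ with $R\in A_{\mathcal L}$.*

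*Proof.* Write $g_j=\sum_{l=1}^mR_l(n)\lambda_l^n$, with distinct vectors $\lambda_l$ and nonzero $R_l$. By independence of characters, choose $\beta_1,\dots,\beta_m$ with $\det(\lambda_l^{\beta_p})\ne0$. Comparing leading homogeneous parts shows that $\det(R_l(n+\beta_p)\lambda_l^{\beta_p})$ is a nonzero rational function. Cramer's rule then gives $h(\lambda_l^n/g_0(n))=O(k)$ for almost all $n\in B_N$.

So if $\lambda$ and $\lambda'$ occur in any of the $g_j$, then $h((\lambda/\lambda')^n)=O(k)$ for some $n=N\xi+O(k)$. Hence $N\,h((\lambda/\lambda')^\xi)=o(N)$, and $(\lambda/\lambda')^\xi$ is a root of unity. The generic $\xi$ span $\mathbb Q^d$, so every coordinate of $\lambda/\lambda'$ is a root of unity. Take for $q$ a common multiple of their orders. ∎

## 6. Proof of Theorem B

If (c) holds, choose $S$ such that all the $\lambda_j$ are $S$-units. This gives (b), and (b) implies (a). We prove that (a) implies (c) by induction on $d$. The case $d=0$ is trivial. By Lemma 4.1, both D-finiteness and (a) pass to simple linear sets.

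### A reduction

For each $i$, choose $q_i$ so that the span of the $\sigma_i^{q_ij}f$, $j\in\mathbb Z$, in $V$ has minimal dimension. This span is unchanged when $q_i$ is replaced by a multiple. It is generated by the terms with $0\le j<\dim V$, because the terms before the first linear dependence already span a shift-stable space.

Put $q_0=\prod q_i$, and treat the functions $n\mapsto f(a+q_0n)$, for $a\in[0,q_0-1]^d$, separately. We may thus assume that there is $s_0\ge3$ with the following property. For all $i$, all $q\ge1$ and all $j\in\mathbb Z$, there is an identity
$$c(n)f(n+je_i)=\sum_{l=0}^{s_0-1}c_l(n)f(n+lqe_i),\qquad c,c_l\in A,\ c\ne0.\tag{11}$$

Fix a set of walls for $f$, and a recurrence (9) in each direction. Let $K$ be a Galois number field containing the values of $f$, the coefficients of these recurrences, and the constant terms of the integer-linear factors of their extreme coefficients. Scale the recurrences so that the $P_j$ have algebraic integer coefficients. We extend places of $K$ to $\overline{\mathbb Q}$ when needed.

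With $\gamma$ ranging over $\operatorname{Gal}(K/\mathbb Q)$, define on $\mathbb N^d$
$$g_0(n)=\prod_\gamma\gamma(f(n)),\qquad g_i(n)=f(n+e_i)\prod_{\gamma\ne1}\gamma(f(n))\quad(1\le i\le d).$$
These functions are D-finite. Enlarge the set of walls to a set $\mathcal L$ that serves for all of them.

**Claim.** *For each chamber $\mathcal C$ there are $q$ and $\lambda$ such that, on each coset of $q\mathbb Z^d$ and deep in $\mathcal C$, we have $f(n)=R(n)\lambda^n$ with $R\in A_{\mathcal L}$.*

We may assume that $f$ does not vanish identically deep in $\mathcal C$. For $\xi\in\mathbb Z^d\cap\mathcal C$, use the family of cubes with
$$k(N)=\Big\lceil\sqrt N+\max_{|n|\le2N|\xi|}h_S(f(n))\Big\rceil.$$
By (a), $k=o(N)$.

### Step 1: neighbouring values are comparable

Fix a place $v$ and a direction $e_i$. Put $\mu(n)=\max_{0\le l<s_0}|f(n+le_i)|_v$ and
$$X_N=\{n\in B_N:|f(n)|_v<\exp(-k/2)\,\mu(n)\}.$$
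Fix $L$. By (11) and Liouville's inequality, there are a constant $C$ and a hypersurface such that all $n\in B_N$ off the hypersurface satisfy
$$|f(n+je_i)|_v\le N^C\max_{0\le l<s_0}|f(n+lqe_i)|_v\qquad(q\le L,\ |j|\le s_0(L+1)).$$

Suppose that such an $n$ starts a progression $n+lqe_i$, $0\le l<s_0$, contained in $X_N$, with $q\le L$. Let $M$ be the largest value of $|f|_v$ on this progression. Then $M<\exp(-k/2)N^CM$. This is impossible for large $N$, since $k\ge\sqrt N$.

Apply Szemerédi's theorem to blocks of $L$ consecutive points on each line, and then let $L\to\infty$. It follows that almost all points of $B_N$ lie outside $X_N$. Using (11) with $q=1$, we get $|f(n+je_i)|_v\le\exp(k)|f(n)|_v$ for each fixed $j$ and almost all $n$. Combining the $d$ directions, we get for each fixed $\beta\in\mathbb Z^d$
$$|f(n+\beta)|_v\le\exp(dk)\,|f(n)|_v\quad\text{for almost all }n\in B_N.\tag{12}$$

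If $f$ vanished on a fixed positive proportion of $B_N$ for infinitely many $N$, then by (12) it would vanish on arbitrarily large cubes. Corollary 4.4(i) excludes this. So $f(n)\ne0$ for almost all $n\in B_N$.

Now use (12) at the archimedean places and the places above $S$, and use $h_S(f(n))\le k$ for the others. For each fixed $\beta$ this gives
$$h(f(n+\beta)/f(n))=O(k)\quad\text{for almost all }n\in B_N.\tag{13}$$

### Step 2: the finite places

Let $v$ lie above $p\in S$. Take the recurrence (9) in direction $e_i$, and put $\nu(n)=\max_{0\le j<s}|f(n+je_i)|_v$. For large $N$, the product $P_0P_s$ has no zero in $B_N$. So on any line where $f$ is not identically zero, $\nu$ never vanishes, and
$$|\log\nu(n+e_i)-\log\nu(n)|\le-\log|P_0(n)P_s(n)|_v.\tag{14}$$

The right side has mean $O(1)$ on $B_N$. To see this, consider a factor $\ell+\alpha$ of $P_0P_s$. The condition $|\ell(n)+\alpha|_v\le|p^j|_v$ confines $\ell(n)$ to at most one class modulo $p^j$. It therefore holds for a proportion $O(p^{-j}+1/k)$ of the points. By Liouville's inequality, only $j=O(\log N)$ can occur. Summing over $j\ge1$ gives $O(1)$.

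Put $\omega=\sqrt{\log(N/k)}$, which tends to infinity. By Markov's inequality, the right side of (14) sums to at most $k\omega$ on almost all lines. By (12), $\log\nu(n)=\log|f(n)|_v+O(k)$ for almost all $n$. The finite places not above $S$ are again controlled by $h_S$.

Hence there are sets $E_N$, containing almost all points of $B_N$, such that
$$\sum_{v\text{ finite}}\big|\log|f(n)/f(n')|_v\big|=O(k\omega)\tag{15}$$
for $n,n'\in E_N$ on a common line.

### Step 3: the archimedean places

The number $g_0(n)/g_0(n')$ is rational, being the norm of $f(n)/f(n')$. The height of a nonzero rational number $x$ is at most $\sum_p|\log|x|_p|$. So (15) shows that $g_0$ is flat. Since $g_i(n)=g_0(n)f(n+e_i)/f(n)$, estimate (13) shows that each $g_i$ is flat too.

By Proposition 5.1, the functions $g_0,\dots,g_d$ are rational-exponential on $\mathcal C$. By (13), they satisfy the hypothesis of Lemma 5.2. So there are $q$ and $\lambda$ such that, on each coset of $q\mathbb Z^d$ and deep in $\mathcal C$,
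$$g_i(n)=R_i(n)\lambda^n\qquad(0\le i\le d).$$
The $R_i$ depend on the coset. They are nonzero, because $g_i\ne0$ at almost all points of $B_N$.

Thus, deep in $\mathcal C$ and off a hypersurface, $f(n)\ne0$, and on each coset $f(n+e_i)/f(n)$ equals the nonzero rational function $R_i/R_0$. Multiplying $q$ such ratios gives, on each coset and off a larger hypersurface,
$$f(n+qe_i)/f(n)=T(n)$$
for a nonzero rational function $T$.

The function $T$ takes values in $K$ on a Zariski dense set of integer points, so $T\in K(n)$. Taking norms gives the identity
$$\prod_\gamma(\gamma T)(n)=\lambda_i^q\,\frac{R_0(n+qe_i)}{R_0(n)}.$$
The numerator and denominator on the right have the same total degree. Conjugation preserves degrees, so the same is true of $T$.

For generic $\xi$, the leading homogeneous parts of the finitely many polynomials involved here do not vanish at $\xi$. Then for large $N$, the cube $B_N$ misses the exceptional hypersurfaces, and $\log|T(n)|_v=O(1)$ on $B_N$ at every archimedean place $v$.

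Along a line, $\log|f|_v$ therefore changes by $O(1)$ in $q$ steps and by $O(\log N)$ in a single step. Hence $|\log|f(n)/f(n')|_v|=O(k)$ for all $n,n'$ on a line.

Together with (15), this shows that $f$ is flat for generic $\xi$. By Proposition 5.1, $f$ is rational-exponential on $\mathcal C$. By (13), Lemma 5.2 applies to $f$. This proves the Claim.

### Step 4: the induction

There are finitely many chambers. Choose a modulus $q$ and an integer depth $c$ that work for all of them, with $c$ so large that the denominators in the Claim have no zero at depth $c$ or more.

For each chamber, the points of depth at least $c$ in a given coset of $q\mathbb Z^d$ form a finite disjoint union of simple linear sets. Substituting $n=a+\sum m_jb_j$ into $R(n)\lambda^n$ gives the formula in (c) on each of them.

The remaining points satisfy $|\ell(n)|<c$ for some $\ell\in\mathcal L$. They also form a finite disjoint union of simple linear sets. These sets have rank less than $d$, because they lie in finitely many hyperplanes. Lemma 4.1 and the induction hypothesis apply to each of them. This proves (c).

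### The statement for the full height

Suppose that $h(f(n))=o(|n|)$. Then (a) holds, and hence so does (c). On a piece with $R\ne0$, choose $u\in\mathbb N^r$ outside a suitable hypersurface, so that $R(tu)\ne0$ for all large integers $t$. Then $t\,h(\lambda^u)=o(t)$, so $\lambda^u$ is a root of unity.

Such vectors $u$ span $\mathbb Q^r$, so every $\lambda_j$ is a root of unity. Splitting the piece into residue classes makes all $\lambda_j=1$. Conversely, (c) with all $\lambda_j=1$ gives $h(f(n))=O(\log|n|)$. ∎
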